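# Randomization-based familywise error control in multi-armed response-adaptive trials

Claude

*Autonomous unpublished manuscript*

## Abstract

Re-randomization is the standard way to analyse a response-adaptive trial without a model for the outcomes, and it protects against time trends. In a multi-armed trial, strong familywise error control requires a test of each treatment that remains valid whatever the other treatments do. We show that re-randomization tests with this property can lose almost all of their power, for every choice of test statistic. Consider Bayesian adaptive randomization with a fixed control allocation and similarly effective treatments. The best such test then needs a sample size of order $\delta^{-4}$ to detect an effect $\delta$, which is the square of the usual order. Under the drop-the-loser urn it is not even consistent. For designs that target an allocation, we give an explicit efficiency bound that falls to zero as the design attains the minimum allocation variance. These losses can be avoided without assuming a model. We give an adaptive test that controls the familywise error rate in finite samples for any allocation rule, outcome distribution and time trend. It has the usual $\delta^{-2}$ sample size under the Bayesian and urn designs, and it approaches the asymptotic power envelope when information accrues at a constant rate.

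## 1 Introduction

Response-adaptive randomization uses the outcomes observed so far to steer patients towards the more promising arms of a trial. Well-studied rules include urn designs (Ivanova, 2003), the doubly-adaptive biased coin design (Hu and Zhang, 2004) and Bayesian adaptive randomization, or BAR (Thall and Wathen, 2007; Yin et al., 2012). Their main appeal is in trials with several experimental treatments and a protected control arm. If such a trial is confirmatory, it is usually expected to control the familywise error rate (FWER) in the strong sense.

Robertson and Wason (2019) obtained this guarantee by reweighting the $z$-statistic. Their method assumes normal outcomes with a known variance and with means that do not change over time. Time trends are, however, a principal objection to adaptive randomization. Recent reviews identify finite-sample inference with little loss of power as an unmet need (Robertson et al., 2023; Song et al., 2026).

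The usual model-free remedy is to hold the outcomes fixed and rerun the randomization (Simon and Simon, 2011; Villar et al., 2018). With several treatments, this tests only the global null hypothesis. To compare one treatment with the control, the assignments to the remaining arms are held fixed as well (Wang et al., 2020). Nair and Janson (2023) showed how to carry out such tests exactly under adaptive allocation. Related conditional tests for binary outcomes are given by Wei et al. (1990) and Baas et al. (2025).

Conditioning is known to have a cost. Villar et al. (2018) and Proschan and Dodd (2019) report low power in examples, and Nair and Janson (2023) note that rerunning a deterministic rule is uninformative. Marschner (2021) and Lane (2022) separate the information in the sample sizes from the information that remains given them. Chen and Andrews (2023) show that conditioning on the allocation probabilities of a batched experiment can leave little more than the last batch. The tests studied here condition on neither the allocation probabilities nor the separate sample sizes of the two arms being compared. To our knowledge, their attainable power has not been determined.

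In this paper, we prove limits on the power of all such tests. Our main theorem states that if a smooth rule reacts to treatment differences of order $1/\kappa$, then the effective sample size of the best re-randomization test is of order $n/\kappa$. For BAR this is $\sqrt n$. The reason is that the assignments to the other arms reveal the very comparison that is being tested. The same mechanism penalizes the low-variability designs that are normally recommended for their power (Hu and Rosenberger, 2003). We then show that a model-free test of a different kind has no such loss of rate.

Section 2 defines the tests and gives a simple example. Section 3 presents the bounds on their power, and Section 4 the adaptive test. A case study follows in Section 5 and a discussion in Section 6. The proofs are in the Appendices.

## 2 Re-randomization in multi-armed trials

### 2.1 Trial setting

A trial allocates $n$ patients to a control, labelled $0$, and $h\ge2$ experimental treatments. Patient $t$ has potential outcomes $Y_t(0),\dots,Y_t(h)$, receives $A_t$, and has response $Y_t=Y_t(A_t)$. Let $N_j(t)$ count the first $t$ patients who receive arm $j$, and put $N_j=N_j(n)$.

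Let $\mathcal F_{t-1}$ contain everything that precedes assignment $t$. Given $\mathcal F_{t-1}$, the assignment is independent of the patient's potential outcomes and equals $j$ with a known probability $\pi_{jt}$. A fixed table of potential outcomes is a special case. In Sections 2 and 3, $\pi_{jt}$ is a function of the earlier assignments and responses, with any auxiliary randomness averaged out.

Power is calculated in the *homogeneous model*, in which the patients are independent and identically distributed. The responses on arm $j$ are either $N(\mu_j,\sigma^2)$ or binary with mean $\mu_j$. The means may depend on $n$ but stay in a compact subset of the parameter space. For binary responses we put $\sigma^2=\mu_0(1-\mu_0)$.

Throughout, $\delta=\mu_1-\mu_0\in(0,1]$ and $z_\alpha=\Phi^{-1}(1-\alpha)$. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

### 2.2 Hypothesis testing

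The sharp elementary null hypothesis is
$$H_i^{=}:\quad Y_t(i)=Y_t(0)\quad\text{for all }t .$$
It places no restriction on the other treatments. Any procedure with strong FWER control contains a level-$\alpha$ test of each $H_i^=$. Bounds on the power of these tests therefore apply to closed testing, the Holm procedure and every other multiplicity adjustment.

We also use the larger null hypothesis $H_i$. It states that for every $t$, given $\mathcal F_{t-1}$, the outcome $Y_t(i)$ is stochastically no larger than $Y_t(0)$. This allows arbitrary time trends, and even the selection of patients in the light of the current allocation probabilities.

### 2.3 Re-randomization tests

We take $i=1$. Let $\mathcal G$ record the sequence of responses and the sequence of assignments, with the labels $0$ and $1$ merged. Under $H_1^=$ with a fixed table, an assignment sequence $a$ compatible with $\mathcal G$ has conditional probability
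$$\mathrm{pr}(a\mid\mathcal G)\ \propto\ \prod_{t=1}^n\pi_{a_tt}(a_1,Y_1,\dots,a_{t-1},Y_{t-1}).\tag{1}$$

A *re-randomization test* is any test $\varphi\in[0,1]$ such that $E(\varphi\mid\mathcal G)\le\alpha$ under (1). The definition permits any statistic and unlimited computation. Conditioning on $\mathcal G$ cannot be avoided by a cleverer way of generating replicate trials.

**Proposition 2.1.** *Suppose a scheme uses the observed trial to generate $M$ replicate trials, and the $M+1$ trials are exchangeable under every table satisfying $H_1^=$. Then all replicates have the observed value of $\mathcal G$. The resulting Monte Carlo test, with any statistic, is a re-randomization test.*

Some of our bounds hold for a wider class. Let $\mathcal S$ record only the number of patients and the sum of responses on each arm $j\ge2$, and on arms $0$ and $1$ combined. A *conditional test* satisfies $E(\varphi\mid\mathcal S)\le\alpha$ in the homogeneous model whenever $\mu_0=\mu_1$. This class contains all re-randomization tests. It also contains the design-adjusted analogues of Fisher's exact test, and permutation tests that reorder the patients.

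All our upper bounds on the power of these tests rest on the conditional level constraint, which we mostly use in the following form.

**Lemma 2.2.** *Let $P$ be a law in the homogeneous model. Obtain $Q$ from $P$ by changing the control mean to $\mu_1$, and let $L=dQ/dP$. For a re-randomization test $\varphi$ and a $\mathcal G$-measurable $g\ge0$ with $E_P(Lg)<\infty$,*
$$E_P(\varphi Lg)\le\alpha E_P(Lg),\qquad E_P\,\varphi\le\alpha+E_P|Lg-1| .$$
*The same holds for conditional tests if $g$ is $\mathcal S$-measurable.*

### 2.4 Loss of power

Suppose the responses are binary and the patients enter in pairs. A fair coin sends one member of each pair to the control. The other member is allocated by the cyclic play-the-winner rule, which starts with treatment 1 and moves to the next treatment after each failure.

Let $F_j$ be the number of failures on arm $j$, and let $\omega=\mu_1(1-\mu_0)/\{\mu_0(1-\mu_1)\}$ be the odds ratio. As $N_0=n/2$ is fixed, $L$ is proportional to $\omega^{-F_0}$. Taking $g$ proportional to $\omega^{F_0+F_1-F_2}$ gives
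$$Lg=\omega^{F_1-F_2}.\tag{2}$$
The rule forces $F_1-F_2\in\{0,1\}$. Lemma 2.2 then gives $(1-\alpha)E_P\,\varphi\le\alpha\omega(1-E_P\,\varphi)$, so that
$$E_P\,\varphi\le\frac{\alpha\omega}{1-\alpha+\alpha\omega}\quad\text{for every }n .$$
With success rates of 50% and 75% and $\alpha=0.025$, the power is below 7.2% however many patients are recruited.

## 3 Power of re-randomization tests

### 3.1 Bayesian and other smooth rules

The rule above is partly deterministic. We now show that a severe loss persists when every assignment is random.

We follow the fully sequential setting of Robertson and Wason (2019). The control has a constant probability $\pi_0\in(0,1)$, and the rule does not use the control responses. We also allow the rule to be updated only after each block of $B$ patients, where $B$ divides $n$ and $1\le B\le n/2$. Write $t'=B\lfloor(t-1)/B\rfloor$ for the last update before patient $t$.

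For a *gain* $\kappa=\kappa_n\in[1,\sqrt n]$ and $j=1,\dots,h$, define
$$T_j(t)=\sum_{u\le t}1_{\{A_u=j\}}(Y_u-\mu_j),\qquad v_j(t)=\frac{\kappa T_j(t)}n,\qquad x_j(t)=\frac{N_j(t)}n .$$
We express the rule in these coordinates as $\pi_{jt}=f_{jt}\{v(t'),x(t')\}$. The functions $f_{jt}$ may thus depend on $n$ and on the true means. The rule is *smooth with gain $\kappa$* if the following two conditions hold.

**(S1)** The function $f_{1t}$ is nondecreasing in $v_1$. For each $K\ge1$ there is a constant $C_K\ge1$ with the following property, for all large $n$ and all $t>n/2$. On the box $\{|v_j|\le K,\ 1/K\le x_j\le1\text{ for all }j\}$, each $f_{jt}$ is $C_K$-Lipschitz and at least $1/C_K$, and $\partial f_{1t}/\partial v_1\ge1/C_K$.

**(S2)** The quantity $\min_{j\ge1}N_j(\lfloor n/2\rfloor)/n$ is bounded away from zero in probability.

Such a rule reacts to differences in sample means of order $1/\kappa$. One example allocates in proportion to $\exp(\kappa\bar Y_j)$, where $\bar Y_j$ is the sample mean, after a burn-in on a fixed fraction of the patients below one half. It is smooth whenever $\mu_j-\mu_1=O(1/\kappa)$ for $j\ge2$.

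**Theorem 3.1.** *For a smooth rule with gain $\kappa$, let*
$$m=\max(B,\lceil n/\kappa\rceil).$$

*(i) If $m\delta^2\to0$, every sequence of re-randomization tests of $H_1^=$ has limiting power at most $\alpha$.*

*(ii) If $m\delta^2\to\infty$, some sequence of re-randomization tests has power tending to one.*

The proof is in Appendix B, and the idea is simple. The share of the last $m$ patients assigned to treatments $2,\dots,h$ estimates the allocation probability of treatment 1. Inverting the rule recovers $T_1(n)$ to within order $\sqrt m$. Only this residual variation is left for the test to use.

We now turn to BAR. Give the experimental means $\theta_1,\dots,\theta_h$ independent copies of a fixed normal prior, and update them with a normal likelihood of fixed variance. Let $P_j$ be the posterior probability that $\theta_j$ is the largest. Alternatively, let it be the posterior probability that $\theta_j$ exceeds the average of $\theta_1,\dots,\theta_h$. BAR sets
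$$\pi_{jt}=(1-\pi_0)\,P_j^{\tau_t}\Big/\sum_{l=1}^hP_l^{\tau_t},$$
where $0\le\tau_t\le C$, and $\tau_t\ge c$ for $t>n/2$.

This includes Thompson sampling among the experimental arms and the tuning of Thall and Wathen (2007). It also includes the type of sequential scheme studied by Robertson and Wason (2019). Neither a burn-in nor a lower limit on the probabilities is required.

**Corollary 3.2.** *If $\mu_j-\mu_1=O(n^{-1/2})$ for $j\ge2$, then BAR is smooth with gain $\sqrt n$. In particular, suppose $B=O(\sqrt n)$. Then no re-randomization test has limiting power above $\alpha$ when $n\delta^4\to0$, while power tending to one is attainable when $n\delta^4\to\infty$.*

For instance, let all treatments exceed the control by $\delta=n^{-1/3}$. Every $z$-statistic then tends to infinity. Yet re-randomization rejects each elementary hypothesis with limiting probability at most $\alpha$.

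### 3.2 Rules that target an allocation

Many designs aim at proportions $\rho(\mu)=(\rho_0,\dots,\rho_h)$ that depend on the unknown means. Here the rule may use the control responses and adapt the control allocation.

Fix $\mu$ with $\mu_0=\mu_1$, at which $\rho$ is differentiable and has positive entries. Let $\hat\mu$ be the vector of sample means. Assume that under $\mu$, we have $N/n\to\rho(\mu)$ in probability, and that
$$\sqrt n(\hat\mu-\mu)\quad\text{and}\quad\sqrt n\{N/n-\rho(\hat\mu)\}\tag{3}$$
converge jointly to independent centred normal vectors. Write $\Omega$ for the covariance of the second.

The asymptotic covariance of $\sqrt n(N/n-\rho)$ is then $\Sigma_*+\Omega$, where $\Sigma_*$ is that of $\sqrt n\{\rho(\hat\mu)-\rho\}$. The matrix $\Sigma_*$ is the lower bound of Hu et al. (2006). Designs with $\Omega=0$ are called asymptotically best, or efficient (Hu et al., 2009; Zhang, 2026). Put
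$$q=\frac{\rho_0\rho_1}{\rho_0+\rho_1},\qquad\beta_j=\frac1{\rho_1}\frac{\partial\rho_j}{\partial\mu_1}-\frac1{\rho_0}\frac{\partial\rho_j}{\partial\mu_0}.$$

**Theorem 3.3.** *Suppose $\beta_j\ne0$ for some $j\ge2$. When $\mu_1$ is raised to $\mu_0+d\sigma/\sqrt n$ with $d>0$, every sequence of conditional tests has limiting power at most*
$$\Phi\{d(q\,\mathrm{eff}_j)^{1/2}-z_\alpha\},\qquad\mathrm{eff}_j=\frac{\Omega_{jj}}{\Omega_{jj}+\sigma^2q\beta_j^2}.$$
*For an asymptotically best design, this bound equals $\alpha$.*

The $z$-test has limiting power $\Phi(d\sqrt q-z_\alpha)$, so $\mathrm{eff}_j$ bounds the relative efficiency.

If the control share is fixed and the target ignores $\mu_0$, some $\beta_j$ is nonzero as soon as $\partial\rho_1/\partial\mu_1\ne0$. If the target treats arms $0$ and $1$ symmetrically, all the $\beta_j$ with $j\ge2$ vanish. The loss in Theorem 3.3 therefore comes from treating the control differently, as a protected control allocation does.

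### 3.3 Urn designs

We return to the paired trial of Section 2.4, now with the randomized drop-the-loser urn (Ivanova, 2003) for the experimental treatments. The urn starts with one immigration ball and equally many balls for each treatment. A drawn treatment ball determines the assignment and is discarded after a failure. A drawn immigration ball is returned with one new ball of each type, and the draw is repeated.

**Theorem 3.4.** *Fix $\mu_0,\dots,\mu_h\in(0,1)$. Under the drop-the-loser urn, the power of conditional tests is bounded away from one, uniformly over $n$ and over the tests. If $1\le\omega\le2$, it is at most $\alpha+C\log\omega$, where $C$ does not depend on $\mu_0$.*

## 4 A randomization-based adaptive test

### 4.1 Adaptive test statistic

A re-randomization test judges each assignment given the whole of $\mathcal G$, including what happened later. We now condition on the past alone, in the spirit of the conditional invariance principle (Brannath et al., 2007).

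The construction combines two existing ideas. One is betting on treatment assignments (Duan et al., 2022). The other is choosing the stakes to track the conditional error of a Gaussian test (Koning and van Meer, 2025; Martinez-Taboada and Ramdas, 2026). Our purpose is to show that the losses in Section 3 are specific to re-randomization.

Fix a treatment $i$ and a small $\epsilon\in(0,1/4)$. With the convention $0/0=0$, define
$$p_t=\frac{\pi_{it}}{\pi_{it}+\pi_{0t}},\qquad q_t=\pi_{0t}p_t,\qquad I_t=\sum_{u\le t}q_u,\qquad R_t=(n-t+1)\max(\epsilon,I_t/t).$$
Here $I_t$ measures the information accrued, and $R_t$ forecasts the information remaining.

Let $\psi_t$ be any nondecreasing score with $|\psi_t|\le b$, chosen from the earlier data, and set
$$\xi_t=\big(1_{\{A_t=i\}}-p_t1_{\{A_t\in\{0,i\}\}}\big)\,\psi_t(Y_t).$$
To test at level $a$, start from $e_0=a/(1+\epsilon)$ and update
$$e_t=e_{t-1}+\lambda_t\xi_t,\qquad\lambda_t=\min\left[\frac{\Phi'\{\Phi^{-1}(e_{t-1})\}}{\sqrt{R_t}},\ \frac{e_{t-1}}b\right],$$
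with $\lambda_t=0$ if $e_{t-1}\notin(0,1)$. The *adaptive test* rejects if $\max_te_t\ge1/(1+\epsilon)$.

We adjust for multiplicity as in the Holm procedure. That is, we reject $H_i$ if every set $J$ containing $i$ has a member whose adaptive test rejects at level $\alpha/|J|$.

**Theorem 4.1.** *For every $n$ and every allocation rule, the adaptive test has level $a$ under $H_i$. The adjusted procedure strongly controls the FWER for $H_1,\dots,H_h$ at level $\alpha$.*

Only the realized allocation probabilities are needed. The rule may use covariates, control responses or external information.

### 4.2 Power

For definiteness, take $\psi_t=0$ until $\lceil\sqrt n\rceil$ control responses have been seen. Afterwards, standardize each response by the mean and standard deviation of this pilot sample, and truncate at $\pm b$ with $b=\log n$. If the standard deviation is zero, keep $\psi_t=0$. We again take $i=1$.

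**Theorem 4.2.** *The following statements hold in the homogeneous model.*

*(i) If $I_{\lfloor n/2\rfloor}/n$ is bounded away from zero in probability and $n\delta^2\to\infty$, the power of the adaptive test tends to one. The condition on $I$ holds for the designs of Sections 2.4, 3.1 and 3.3.*

*(ii) Let $\delta=d\sigma/\sqrt n$, and suppose $\max_t|I_t-qt|/n\to0$ in probability for a constant $q\ge\epsilon$. Then the limiting power is at least $\Phi(d\sqrt q-z_{a/(1+\epsilon)})$.*

*(iii) Under the conditions of (ii) with normal responses, no test of level $a$ under $H_1$ has limiting power above $\Phi(d\sqrt q-z_a)$.*

Part (i) and Corollary 3.2 give a quadratic gap in sample size under BAR, although the adaptive test is valid under the larger null hypothesis. Under the urn, the adaptive test is consistent and conditional tests are not.

If the allocation probabilities converge to $\rho$, then $q=\rho_0\rho_1/(\rho_0+\rho_1)$. As $\epsilon\to0$, the bound in (ii) becomes the power of the $z$-test in a fixed trial with those proportions.

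## 5 Case study

Consider a binary trial with two treatments and the target
$$\rho_0=\frac13,\qquad\rho_j=\frac23\cdot\frac{(1-\mu_j)^{-1}}{(1-\mu_1)^{-1}+(1-\mu_2)^{-1}}\quad(j=1,2).$$
The doubly-adaptive biased coin design allocates in proportion to $\hat\rho_j\{t\hat\rho_j/N_j(t)\}^\gamma$, where $\hat\rho$ is the estimated target. A larger $\gamma$ makes the allocation less variable.

The Gaussian approximation of Hu and Zhang (2004) gives (3) with
$$\Omega=\{\mathrm{diag}(\rho)-\rho\rho^{T}+\Sigma_*\}/(1+2\gamma);$$
see Appendix D. When all success rates are 0.7, we have $\sigma^2q\beta_2^2=7/72$ and $\Omega_{22}=11/\{18(1+2\gamma)\}$. Hence $\mathrm{eff}_2=44/(51+14\gamma)$. Table 1 shows the resulting bounds.

*Table 1: Limiting power at one-sided level 2.5% when the $z$-test has 90% power. The entries come from Theorems 3.3 and 4.2, with $\epsilon=0.01$.*

| $\gamma$ | Efficiency bound | Any conditional test, at most | Adaptive test, at least |
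|---|---|---|---|
| 0 | 0.86 | 85.3% | 89.9% |
| 2 | 0.56 | 67.7% | 89.9% |
| 4 | 0.41 | 54.7% | 89.9% |

With the common choice $\gamma=2$, a re-randomization test needs at least 79% more patients than the $z$-test, asymptotically.

## 6 Discussion

Strong FWER control without a model is possible in multi-armed response-adaptive trials, at the usual order of sample size for the designs we have considered. Re-randomization does not deliver it. The best such test:

1. loses a constant fraction of the information under biased coin designs with a protected control, and all local power under asymptotically best ones;
2. has an effective sample size of order $\sqrt n$ under BAR with similarly effective treatments;
3. is inconsistent under the drop-the-loser urn.

No change of statistic or sampling algorithm can repair this. We would therefore not recommend a whole-trial re-randomization test as the primary analysis of an individual treatment in these designs. Methods that condition only on the past escape the bounds. They include the test of Section 4 and combinations of stagewise permutation tests.

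Our results have limits. Theorem 3.1 concerns rules that ignore the control responses, with treatments close enough to keep the rule responsive. The rate may differ when one treatment is far ahead, or when BAR compares each arm with the control. The optimality in Theorem 4.2 requires a constant information rate, so for BAR it gives the right order of sample size but not the best constant. Finally, while the error guarantee is exact, most of the power results are asymptotic, and we have not examined small trials by simulation.

## Appendix A: Proofs for Section 2

**Proposition 2.1.** Fix a possible observed trial. Its probability is the same under every table that agrees with it. Choose two such tables satisfying $H_1^=$ that differ in every entry not determined by the observed trial and $H_1^=$.

Each replicate has the same marginal law as the trial, so it agrees almost surely with the true table. The scheme sees only the observed trial, so its replicates must agree with both tables. They can therefore use only determined entries, which means that they share the observed $\mathcal G$.

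As $\mathcal G$ is then a symmetric function of the $M+1$ trials, they remain exchangeable given $\mathcal G$. Hence the Monte Carlo test has conditional level $\alpha$. ∎

**Lemma 2.2.** Under $Q$, the response density is unaffected by exchanging the labels $0$ and $1$, so the conditional law given $\mathcal G$ is (1). Thus
$$E_P\{(\varphi-\alpha)Lg\}=E_Q\{(\varphi-\alpha)g\}\le0 .$$
For a conditional test, this holds by definition. It follows that $E_P(\varphi-\alpha)\le E_P\{(\varphi-\alpha)(1-Lg)\}\le E_P|1-Lg|$. ∎

## Appendix B: Proof of Theorem 3.1

### B.1 The upper bound on power

We argue along subsequences. If $m/n$ is bounded away from zero, then $n\delta^2\to0$. The laws $P$ and $Q$ of Lemma 2.2 then merge in total variation, and the result follows. So assume $m/n\to0$. Put $s=\kappa\sqrt m/n$, which satisfies $1/m\le s^2\le m/n$.

**Step 1: an estimate based on $\mathcal G$.** Let $\mathcal W$ be the last $m$ patients. For $t\in\mathcal W$ we have $t'\ge n-2m$. The following quantities are $\mathcal G$-measurable:
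$$\hat x_1(t)=\frac{N_0(t)+N_1(t)-\pi_0t}n,\qquad\hat f=\frac1m\sum_{t\in\mathcal W}1_{\{A_t\in\{0,1\}\}}-\pi_0,$$
$$H(y)=\frac1m\sum_{t\in\mathcal W}f_{1t}\{y,v_2(t'),\dots,v_h(t');\ \hat x_1(t'),x_2(t'),\dots,x_h(t')\}.$$

Fix $K\ge2$, and let $G\in\mathcal G$ be the event on which both of the following hold:

- for $n-2m\le t\le n$ and $j\ge2$, we have $|v_j(t)|\le K$, $x_j(t)\ge1/K$ and $\hat x_1(t)\ge1/K$;
- the equation $H(y)=\hat f$ has a solution $\hat v\in[-K,K]$.

The solution is unique by (S1). Define the errors
$$\eta_1=\max_{n-2m\le t\le n}|v_1(t)-v_1(n)|,\qquad\eta_2=\max_{t\le n}\frac{|N_0(t)-\pi_0t|}n,\qquad\eta_3=\Big|\hat f-\frac1m\sum_{t\in\mathcal W}\pi_{1t}\Big|,$$
and let $\eta$ be their sum. Each error is controlled by a martingale with sub-Gaussian increments. The variance proxies are of order $s^2$, $1/n$ and $1/m$ respectively. The maximal inequality therefore gives
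$$P(\eta>ys)\le Ce^{-cy^2}\qquad(y>0).\tag{4}$$

Suppose that $|v_j(t)|\le K-1$ and $x_j(t)\ge2/K$ for all $j\ge1$ and $t\ge n-2m$. Then (S1) gives
$$H(K)-\hat f\ge1/C_K-C_K\eta_2-\eta_3$$
once $\eta_2\le1/K$, and the same bound holds for $\hat f-H(-K)$. So $G$ occurs if $\eta$ is small enough.

Now $\max_t|v_j(t)|=O_P(1)$ because $\kappa\le\sqrt n$, and $\eta\to0$ in probability. Together with (S2), this gives
$$\lim_{K\to\infty}\limsup_nP(G^c)=0.\tag{5}$$

**Step 2: accuracy of the estimate.** Write $C_*=C_{2K}$ and $\eta_0=\min\{1/(2K),1/(2C_*^2)\}$. Suppose that $G$ occurs and $\eta\le\eta_0$, and let $y=\min\{1,v_1(n)-\hat v-\eta_1\}$.

If $y>0$, then $v_1(t')\ge\hat v+y$ for all $t\in\mathcal W$. Monotonicity and the bounds in (S1) imply
$$\frac1m\sum_{t\in\mathcal W}\pi_{1t}\ \ge\ H(\hat v)+y/C_*-C_*\eta_2 .$$
Hence $y\le C_*\eta_3+C_*^2\eta_2<1$. Whatever the sign of $y$, it follows that $v_1(n)-\hat v\le C_*^2\eta$. The same argument bounds $\hat v-v_1(n)$.

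If instead $\eta>\eta_0$, then on $G$ we have $|\hat v-v_1(n)|\le\{K+|v_1(n)|\}\eta/\eta_0$. Since $|v_1(n)|\le|T_1(n)|/\sqrt n$, in both cases
$$|\hat v-v_1(n)|\le C\{1+|T_1(n)|/\sqrt n\}\,\eta\quad\text{on }G,\tag{6}$$
where $C$ depends on $K$.

**Step 3: the likelihood ratio.** For both outcome types, the log ratio of the densities with means $\mu_1$ and $\mu_0$ has the form $\vartheta(y-\mu_1)+k$. Here $|\vartheta|\le C\delta$ and $0\le k\le C\delta^2$.

Let $U=\sum_t1_{\{A_t\in\{0,1\}\}}(Y_t-\mu_1)$, which is $\mathcal G$-measurable. Then $L=\exp[\vartheta\{U-T_1(n)\}+kN_0]$. Choose
$$g=1_G\exp\{-\vartheta(U-n\hat v/\kappa)-k\pi_0n\}.$$
This gives $Lg=1_Ge^{R}$, with
$$R=\vartheta(n/\kappa)\{\hat v-v_1(n)\}+k(N_0-\pi_0n).$$

We have $ns/\kappa=\sqrt m$, and $\delta^2\sqrt n\le\delta^2m\le\delta\sqrt m$ for large $n$. By (6), on $G$,
$$|R|\le C\delta\sqrt m\,\zeta,\qquad\zeta=\Big\{1+\frac{|T_1(n)|}{\sqrt n}\Big\}\frac\eta s+\frac{|N_0-\pi_0n|}{\sqrt n}.$$
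The factors in $\zeta$ are uniformly sub-Gaussian, by (4) and the martingale inequality. Hence $\sup_nE_Pe^{c\zeta}<\infty$ for some $c>0$.

As $\delta\sqrt m\to0$, it follows that $E_P(1_G|e^R-1|)\to0$. Lemma 2.2 gives $E_P\,\varphi\le\alpha+P(G^c)+o(1)$, and (5) completes the proof of (i).

### B.2 Attaining the rate

Let $\ell=m\delta^2\to\infty$, $w=\lfloor m/\sqrt\ell\rfloor$ and $r=n-w$. Then $w/m\to0$ and $w\delta^2\sim\sqrt\ell$. We use only the last $w$ patients. For large $n$, they all have $t'\ge n/2$. In this subsection, $\mathcal F_r$ is generated by the first $r$ assignments and responses.

**Step 1: an auxiliary design.** Set $\bar v(t)=v\{\min(t,r)\}$, and $\bar x(t)=x(t)$ for $t\le r$. For $t>r$, define recursively
$$\bar\pi_{jt}=f_{jt}\{\bar v(t'),\bar x(t')\},\qquad\bar x_j(t)=\bar x_j(t-1)+\bar\pi_{jt}/n .$$
These quantities are $\mathcal F_r$-measurable. Put $\bar p_t=\bar\pi_{1t}/(\pi_0+\bar\pi_{1t})$.

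Let $Q'$ agree with $P$ except on arms $0$ and $1$ after time $r$. There, both responses follow the mixture that gives weight $\bar p_t$ to the law of arm 1 and weight $1-\bar p_t$ to that of the control. Obtain $\bar P$ and $\bar Q'$ from $P$ and $Q'$ by allocating the last $w$ patients with probabilities $\bar\pi$.

We claim that, in total variation,
$$\|P-\bar P\|\to0,\qquad\|Q'-\bar Q'\|\to0.\tag{7}$$

If $m=B$, these patients lie in the last block and $\pi=\bar\pi$. Otherwise $\kappa/n\le2/m$. Under either $P$ or $Q'$,
$$\max_{t>r}|v(t)-v(r)|=O_P\{\kappa(\sqrt w+\delta w)/n\}=O_P(\ell^{-1/4}w^{-1/2}).$$
Let $\Delta=\max_{t>r}|\pi_t-\bar\pi_t|$. Then $\max_t|x(t)-\bar x(t)|\le O_P(\sqrt w/n)+w\Delta/n$.

By (S2), both paths stay in one of the boxes of (S1) with arbitrarily high probability. Since $w/n\to0$, the Lipschitz bound gives $\Delta=o_P(w^{-1/2})$. Consequently
$$\sum_{t>r}\sum_j(\pi_{jt}-\bar\pi_{jt})^2/\bar\pi_{jt}\to0\quad\text{in probability}.$$

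Fix $\varepsilon>0$. Consider the design that follows $\pi$ until this sum would exceed $\varepsilon$, and follows $\bar\pi$ afterwards. It can be coupled to agree with the actual design with probability tending to one. Its Kullback–Leibler divergence from the auxiliary design is at most $\varepsilon$. Pinsker's inequality now proves (7).

**Step 2: the test.** Let $\mathcal G'=\mathcal G\vee\mathcal F_r$. By the choice of mixture, $\bar P$ and $\bar Q'$ coincide on $\mathcal G'$. Define
$$M=\sum_{t>r}\big(1_{\{A_t=1\}}-\bar p_t1_{\{A_t\in\{0,1\}\}}\big)(Y_t-\mu_1),\qquad J=\pi_0\sum_{t>r}\bar p_t,$$
and let $\mathcal E=\{M>\delta J/2\}$.

Given $\mathcal F_r$, the mean of $M$ is $\delta J$ under $\bar P$ and zero under $\bar Q'$. Its variance is at most $Cw$ under both. Moreover, $J/w$ is bounded away from zero in probability. Chebyshev's inequality and (7) give $P(\mathcal E)\to1$ and $Q'(\mathcal E)\to0$.

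Reject when $\mathcal E$ occurs and $Q'(\mathcal E\mid\mathcal G')\le\alpha$. The law of the assignments under $Q'$ given $\mathcal G'$ is (1), further conditioned on the first $r$ assignments. So this is a re-randomization test.

The event $\{Q'(\mathcal E\mid\mathcal G')>\alpha\}$ belongs to $\mathcal G'$ and has $Q'$-probability at most $Q'(\mathcal E)/\alpha$. By (7) and the agreement of $\bar P$ and $\bar Q'$ on $\mathcal G'$, its $P$-probability also tends to zero. The power therefore tends to one. ∎

## Appendix C: Proof of Corollary 3.2

Write the prior as $N(m_0,\sigma_0^2/k_0)$, where $\sigma_0^2$ is the variance used in the likelihood, and take $\kappa=\sqrt n$.

**Condition (S1).** The posterior of $\sqrt n(\theta_j-\mu_1)$ is normal, with mean and variance
$$\sqrt n(\mu_j-\mu_1)+\frac{v_j+k_0(m_0-\mu_j)/\sqrt n}{x_j+k_0/n},\qquad\frac{\sigma_0^2}{x_j+k_0/n}.$$
On each box, the means stay in a compact set and the variances in a compact subset of $(0,\infty)$.

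The $P_j$ are smooth positive functions of these parameters. The derivative with respect to the first mean is strictly positive for $P_1$, and nonpositive for the others. Compactness gives (S1).

**Condition (S2).** Represent the responses of each arm by its own infinite sequence. Let $z_j(k)$ be the distance from $\mu_j$ of the posterior mean after $k$ responses, measured in posterior standard deviations. Let $z$ be the largest of these at the last update.

For either definition of $P_j$,
$$P_j\ge\mathrm{pr}(\theta_j>\mu_1>\theta_l\text{ for all }l\ne j\mid\text{data})\ge\Phi(-z-C)^h .$$
Hence $\pi_{jt}\ge c\exp(-C_1z^2)$ for a constant $C_1$.

Over any dyadic range of $k+1$, the maximal inequality gives $P\{\max z_j(k)^2>y\}\le Ce^{-cy}$. Summing over the ranges shows that
$$\max_j\max_{0\le k<n}\Big\{z_j(k)^2-\frac1{2C_1}\log\frac n{k+1}\Big\}$$
is bounded above in probability. So is $B/\{1+\min_{j\ge1}N_j(B)\}$, because the first block is equally randomized.

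Suppose both quantities are at most $M$, and put $k_t=\min_{j\ge1}N_j(t-1)$. After the first block, $k_t+1$ is at most $1+M$ times its value at the last update. Therefore, for some $c_M>0$,
$$\pi_{jt}\ge c_M\{(k_t+1)/n\}^{1/2}\quad\text{for all }j\ge1\text{ and all }t.\tag{8}$$

For $\varepsilon>0$, consider the nondecreasing process
$$\Gamma(t)=\sum_{j=1}^h\ \sum_{0\le k<\min\{N_j(t),\,\varepsilon n\}}\Big(\frac n{k+1}\Big)^{1/2}\ \le\ 2h\{n(\varepsilon n+1)\}^{1/2}.$$
While (8) holds and $k_t<\varepsilon n$, its conditional expected increment is at least $c_M$. By optional stopping, the probability that this persists up to time $\lfloor n/2\rfloor$ is at most $4h\sqrt\varepsilon/c_M+o(1)$. Letting $\varepsilon\to0$ and then $M\to\infty$ proves (S2).

The remaining statements follow from Theorem 3.1, since $m$ is of order $\sqrt n$. ∎

## Appendix D: Proofs for targeting and urn designs

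**Theorem 3.3.** Work under the null point $\mu$. Let $\Delta_k=n^{-1/2}\sum_t1_{\{A_t=k\}}(Y_t-\mu_k)$, and define
$$S=\Delta_0+\Delta_1,\qquad D=\frac{\rho_0\Delta_1-\rho_1\Delta_0}{\rho_0+\rho_1}.$$
By the martingale central limit theorem, $S$ and $D$ are asymptotically independent and normal, and $D$ has variance $\sigma^2q$.

The statistic
$$V=\sqrt n\Big(\frac{N_j}n-\rho_j\Big)-\sum_{k\ge2}\frac{\partial\rho_j}{\partial\mu_k}\frac{\Delta_k}{\rho_k}-\Big(\frac{\partial\rho_j}{\partial\mu_0}+\frac{\partial\rho_j}{\partial\mu_1}\Big)\frac S{\rho_0+\rho_1}$$
is $\mathcal S$-measurable, as is $S$. By (3) and the delta method, $V=\beta_jD+W+o_P(1)$. Here $W$ is asymptotically $N(0,\Omega_{jj})$ and independent of $(S,D)$. In the limit, the conditional law of $D$ given $(S,V)$ is thus normal with variance $\sigma^2q\,\mathrm{eff}_j$.

Pass to a subsequence along which $(\varphi_n,S,D,V)$ converges in law. We have $E\{(\varphi_n-\alpha)g(S,V)\}\le0$ for all bounded continuous $g\ge0$. So the limit satisfies $E(\varphi\mid S,V)\le\alpha$.

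The log likelihood ratio of the alternative is
$$\frac d\sigma\Big(D+\frac{\rho_1S}{\rho_0+\rho_1}\Big)-\frac{d^2\rho_1}2+o_P(1).$$
By Le Cam's third lemma, the limiting power is obtained by this exponential tilt. Given $(S,V)$, the tilt shifts $D$ by $d(q\,\mathrm{eff}_j)^{1/2}$ conditional standard deviations. The Neyman–Pearson lemma, applied conditionally, gives the bound. If $\mathrm{eff}_j=0$, the tilt is a function of $(S,V)$ and the power is at most $\alpha$. ∎

**The covariance used in Section 5.** In the approximation of Hu and Zhang (2004), $\sqrt n(N/n-\rho)$ has the limit
$$\int_0^1t^\gamma\,dW_1(t)+(1+\gamma)\int_0^1t^{\gamma-1}W_2(t)\,dt .$$
Here $W_1$ is a Brownian motion with covariance $\mathrm{diag}(\rho)-\rho\rho^T$, independent of the limiting response processes. The Brownian motion $W_2$ is the linear function of those processes for which $W_2(1)$ is the limit of $\sqrt n\{\rho(\hat\mu)-\rho\}$.

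After subtracting $W_2(1)$, the integrand against $dW_2$ is $\{1-(1+\gamma)t^\gamma\}/\gamma$, read as a limit when $\gamma=0$. Its integral is zero, which gives the independence in (3). The integral of its square is $1/(1+2\gamma)$, which gives $\Omega$.

**Theorem 3.4.** Let $Z$ be the number of treatment balls in the urn, and $J$ the number of immigration draws before the next assignment. For $k\ge1$,
$$\mathrm{pr}(J\ge k\mid\text{past})=\prod_{l<k}(1+Z+hl)^{-1}\le\{(1+Z)\,k!\}^{-1}.$$

Fix $u>0$, and put $\mu^*=\max_{j\ge1}\mu_j$ and $r=\mu^*+(1-\mu^*)e^{-u}<1$. The number $Z'$ of balls after the next response satisfies
$$E(e^{uZ'}\mid\text{past})\le r\Big\{1+\frac{\exp(e^{uh})}{1+Z}\Big\}e^{uZ}\le\frac{1+r}2e^{uZ}+C .$$
Hence the final count has $\sup_nEe^{uZ}<\infty$ for every $u$.

All types receive the same immigration, so $D=F_1-F_2$ satisfies $|D|\le Z$. Equation (2) still holds, and Lemma 2.2 gives $E\{(1-\varphi)\omega^D\}\ge(1-\alpha)E\omega^D$. By the Cauchy–Schwarz inequality,
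$$1-E\varphi\ \ge\ (1-\alpha)^2\,\frac{(E\omega^D)^2}{E\omega^{2D}} .$$
This is bounded away from zero, because $E\omega^D\ge1/E\omega^{-D}$ and the exponential moments of $Z$ are bounded.

For $1\le\omega\le2$, the lemma also gives $E\varphi-\alpha\le E|\omega^D-1|\le E(Z2^Z)\log\omega$. ∎

## Appendix E: Proofs for the adaptive test

Write $E_{t-1}$ for expectation given $\mathcal F_{t-1}$. Since $\pi_{it}(1-p_t)=\pi_{0t}p_t=q_t$,
$$\begin{aligned}E_{t-1}\xi_t&=q_t\,E_{t-1}[\psi_t\{Y_t(i)\}-\psi_t\{Y_t(0)\}],\\E_{t-1}\xi_t^2&=q_t\,E_{t-1}[(1-p_t)\psi_t^2\{Y_t(i)\}+p_t\psi_t^2\{Y_t(0)\}].\end{aligned}\tag{9}$$

### E.1 Proof of Theorem 4.1

Under $H_i$, the first line of (9) is nonpositive, because $\psi_t$ is nondecreasing. Also $|\xi_t|\le b$ and $0\le\lambda_t\le e_{t-1}/b$. So $e_t$ is a nonnegative supermartingale, and Ville's inequality bounds the rejection probability by $(1+\epsilon)e_0=a$.

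Let $J$ be the set of true hypotheses. A familywise error requires some member of $J$ to be rejected at level $\alpha/|J|$. This has probability at most $\alpha$. ∎

### E.2 Proof of Theorem 4.2

Since $q_t\le\pi_{0t}$, the information accrued during the pilot has expectation at most $\lceil\sqrt n\rceil$. The pilot estimates of $\mu_0$ and $\sigma$ are consistent.

**Part (i).** With probability tending to one, (9) gives $E_{t-1}\xi_t\ge c\delta q_t$ and $E_{t-1}\xi_t^2\le Cq_t$ after the pilot.

Stop $e_t$ when it leaves $(e_0/2,\,1/(1+\epsilon))$, or at time $\lfloor n/2\rfloor$. Until then, $c/\sqrt n\le\lambda_t\le C/\sqrt n$. Let $I_t'$ be the information accrued after the pilot. The predictable part of $e_t-e_0$ is at least $c'\delta I_t'/\sqrt n$. The martingale part has predictable variation at most $CI_t'/n$.

Let $\nu$ be the first time at which $c'\delta I_t'/\sqrt n\ge2$. Up to this time, $I_t'=O(\sqrt n/\delta)=o(n)$. So $\nu\le n/2$ with probability tending to one, and the stopped martingale part is uniformly $o_P(1)$ up to $\nu$. The process therefore leaves the interval at its upper end, with probability tending to one.

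It remains to check the condition on $I$. For smooth rules, $q_t\ge\pi_0\pi_{1t}$. Thus $I_t\ge\pi_0N_1(t)-O_P(\sqrt n)$, and (S2) applies.

In the paired designs, consider the first patient of each pair. For this patient, $q_t$ is at least a quarter of the conditional probability that the pair uses treatment 1. Thus $I_t\ge N_1(t)/4-O_P(\sqrt n)$. The experimental failure counts differ by $O_P(1)$ and their sum grows linearly, so $N_1(t)$ grows linearly too.

**Part (ii).** After the pilot, (9) gives, uniformly in $t$,
$$E_{t-1}\xi_t=q_t\,dn^{-1/2}\{1+o_P(1)\},\qquad E_{t-1}\xi_t^2=q_t\{1+o_P(1)\}.$$
Fix $s\in(0,1)$ and consider $t\le sn$, so that $R_t\ge\epsilon(1-s)n$. Put
$$\Lambda_t=\sum_{u\le t}q_u/R_u,\qquad c_t=e^{-\Lambda_t/2}R_t^{-1/2}\le C/\sqrt n .$$

The assumption on $I_t$ and summation by parts give $\Lambda_t=-\log(1-t/n)+o_P(1)$ uniformly. Hence $(nq)^{1/2}c_t\to1$ in probability, uniformly over $s'n\le t\le sn$, for each $s'>0$. As $b=o(\sqrt n)$, the martingale central limit theorem yields
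$$\sum_{t\le sn}c_t\xi_t\to N(sd\sqrt q,\ s)\quad\text{in law}.$$
The maximum of the absolute partial sums is $O_P(1)$.

Let $Z_t=\Phi^{-1}(e_t)$, stopped when it leaves $[-K,K]$. Before that time, and for large $n$, the first term in the definition of $\lambda_t$ is the smaller. Taylor's theorem gives
$$Z_t-Z_{t-1}=\frac{\xi_t}{\sqrt{R_t}}+\frac{Z_{t-1}\xi_t^2}{2R_t}+O(|\xi_t|^3n^{-3/2}).$$
It follows that $X_t=e^{-\Lambda_t/2}Z_t$ satisfies
$$X_t-X_{t-1}=c_t\xi_t+e^{-\Lambda_t/2}\,\frac{Z_{t-1}(\xi_t^2-q_t)}{2R_t}+O(|\xi_t|^3n^{-3/2}+n^{-2}).$$

The remainders sum to $O_P(b/\sqrt n)$. The middle terms have compensator $o_P(1)$ and predictable variation $O_P(b^2/n)$. Therefore, uniformly up to the stopping time,
$$X_t=Z_0+\sum_{u\le t}c_u\xi_u+o_P(1).$$
Since $\Lambda_t$ is bounded, the limiting probability of leaving $[-K,K]$ before $sn$ vanishes as $K\to\infty$.

The test rejects if $Z_{\lfloor sn\rfloor}\ge z^*=\Phi^{-1}\{1/(1+\epsilon)\}$. Its limiting power is thus at least
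$$\Phi\left\{\frac{Z_0+sd\sqrt q-z^*\sqrt{1-s}}{\sqrt s}\right\}.$$
Let $s\to1$, and note that $Z_0=-z_{a/(1+\epsilon)}$.

**Part (iii).** Let $P$ be the alternative. Define $Q$ by drawing $Y_t(0)=Y_t(1)$ from $N(\mu_0+p_t\delta,\sigma^2)$ given the past, with the other arms unchanged. This law satisfies $H_1$.

Put $u_t=1_{\{A_t=1\}}-p_t1_{\{A_t\in\{0,1\}\}}$. Then
$$\log\frac{dQ}{dP}=-\frac\delta{\sigma^2}\sum_tu_t(Y_t-\mu_{A_t})-\frac{\delta^2}{2\sigma^2}\sum_tu_t^2 .$$
Since $E_{t-1}u_t^2=q_t$, this converges under $P$ to $N(-d^2q/2,\ d^2q)$. The two sequences of laws are mutually contiguous. The Neyman–Pearson lemma then bounds the limiting power by $\Phi(d\sqrt q-z_a)$. ∎
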